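\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\clo}{\operatorname{cl}}

\begin{document}

\title{Hyperbolic knots with crosscap number two, tunnel number one,\\
and any prescribed genus one bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ram\'{\i}rez-Losada and Valdez-S\'anchez found hyperbolic knots with crosscap
number two and tunnel number one whose genus one bridge number is two. We show
that every positive integer $n$ is the genus one bridge number of infinitely
many such knots. When $n$ is odd, the knots may be chosen to bound unknotted
once-punctured Klein bottles.
\end{abstract}

\section{Introduction}

A knot $K\subset S^3$ is a \emph{$(1,n)$-knot} if some Heegaard torus cuts it
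into two trivial systems of $n$ arcs. The least such $n\geq1$ is the
\emph{genus one bridge number} $b_1(K)$. A nontrivial knot has \emph{tunnel
number one} if drilling one arc out of its exterior leaves a handlebody. It has
\emph{crosscap number two} if it bounds a once-punctured Klein bottle $P$,
called a \emph{Seifert Klein bottle}, but no Moebius band. We call $P$
\emph{unknotted} if the exterior of its regular neighborhood $N(P)$ is a
handlebody.

Scharlemann's solution of the Goda--Teragaito conjecture \cite{Sch} implies
that every genus one knot with tunnel number one is a $(1,1)$-knot.
Ram\'{\i}rez-Losada and Valdez-S\'anchez \cite{RV2} showed that the
nonorientable analogue fails: infinitely many hyperbolic knots with crosscap
number two and tunnel number one have $b_1=2$. Their examples bound unknotted
Seifert Klein bottles. Their proof rests on the classification of crosscap
number two $(1,1)$-knots in \cite{RV1}, so it cannot detect larger values of
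$b_1$.

More is known if the condition on the crosscap number is dropped. Morimoto,
Sakuma and Yokota \cite{MSY} gave tunnel number one knots with $b_1=2$, and
Eudave-Mu\~noz gave one with $3\leq b_1\leq4$ (see \cite[Section 2]{Go}).
Johnson and Thompson \cite{JT} and Minsky, Moriah and Schleimer \cite{MMS}
proved that $b_1$ is unbounded on tunnel number one knots. Bowman, Taylor and
Zupan \cite{BTZ}, using \cite{BGL}, found explicit families on which it is
unbounded. These results estimate $b_1$; we know of no earlier computation of
its exact value for a tunnel number one knot with $b_1\geq3$.

We determine all the values that $b_1$ takes on hyperbolic knots with crosscap
number two and tunnel number one. Our examples form two families, $K(k,t,s)$
and $L(k,t,s)$, where $k\geq2$ and $t,s\in\mathbb Z$. They are defined in
Section~\ref{sec:knots}. Each knot lies on a genus two Heegaard surface and is
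obtained from the boundary of a Moebius band by Dehn twists. The parameter $k$
controls how often the knot winds around a knotted solid torus, while $t$ and
$s$ count twists along a nonseparating and a separating disk. Below, $g_k$ is
the genus of a Seifert surface for an explicit link that depends only on $k$.

\begin{thm}\label{main}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] If $|t|\geq72g_k+2$ then, for every $s$, the knot $K(k,t,s)$ is
hyperbolic and has crosscap number two and tunnel number one.
\item[(b)] For each such $t$ we have $b_1(K(k,t,0))=2k-1$, and
$b_1(K(k,t,s))=2k$ for all but finitely many $s$.
\item[(c)] For each $t\in\mathbb Z$ and all but finitely many $s$, the knot
$L(k,t,s)$ is hyperbolic, has crosscap number two and tunnel number one, bounds
an unknotted Seifert Klein bottle, and has $b_1=2k-1$.
\end{enumerate}
Moreover, for every $n\geq1$ there are infinitely many hyperbolic knots with
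crosscap number two, tunnel number one, and $b_1=n$. For odd $n$, infinitely
many of them bound unknotted Seifert Klein bottles.
\end{thm}

\begin{proof}
Parts (a) and (b) are Lemma~\ref{Kmain}, and (c) is Lemma~\ref{Lmain}. The last
two assertions follow from Lemma~\ref{distinct} if $n\geq3$, and from
\cite{RV2} if $n=2$. For $n=1$ take the hyperbolic twist knots, which are
2-bridge and bound plumbings of an unknotted annulus and an unknotted Moebius
band.
\end{proof}

The finite sets of excluded values of $s$ are not made explicit. We also leave
open whether the Klein bottle can be unknotted when $n\geq4$ is even.

Section~\ref{sec:prelim} contains two lemmas about the foliation of $S^3$ by
Heegaard tori. The first finds a meridian of a knotted solid torus that bounds
a disk in a level torus. The second moves a heavily twisted circle into a
level. In Section~\ref{sec:criteria} we combine them into lower bounds for
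$b_1$, and give criteria for the other properties in Theorem~\ref{main}.
Section~\ref{sec:knots} applies these results to the two families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisting}

Let $K\cup C$ be a two-component link with $C$ unknotted. We write $X$ for its
exterior, $T_K$ and $T_C$ for the components of $\partial X$, and $\mu,\lambda$
for a standard meridian and longitude in $T_C$. Giving $t$ full twists along a
disk bounded by $C$ is a homeomorphism of the exterior of $C$, which carries
$K$ to a knot $K^t$. It identifies $X$ with the exterior of $K^t\cup C$,
preserves the meridian of $K$, and acts on $T_C$ by
\begin{equation}\label{twist}
x\mu+y\lambda\longmapsto x\mu+(y\pm tx)\lambda .
\end{equation}
The sign convention will not matter. We write $\tau_\gamma$ for the Dehn twist
along a circle $\gamma$ in a surface. Thurston's hyperbolization and hyperbolic
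Dehn filling theorems \cite{Th} are used freely.

\subsection{Level meridians of a knotted solid torus}

Define $h\colon S^3\to[0,1]$ by $h(z_1,z_2)=|z_1|^2$, where
$S^3\subset\mathbb C^2$. The \emph{levels} $S_u=h^{-1}(u)$, $0<u<1$, are
Heegaard tori. We call the circles $h^{-1}(0)$ and $h^{-1}(1)$ the \emph{axes}.
A $(1,b)$-knot can be isotoped off the axes so that $h$ restricts to a Morse
function on it with $b$ maxima. We then say that it is in
\emph{$b$-position}.

A torus $T\subset S^3$ is \emph{generic} if it is transverse to the axes and
$h|T$ is Morse, with at most one critical point in each level. A \emph{level
circle} of $T$ is a component of $T\cap S_u$ for a regular value $u$. A solid
torus in $S^3$ is \emph{admissible} if its core is neither trivial nor a torus
knot.

The next argument is in the spirit of Schultens' proof of Schubert's theorem
\cite{Schu}.

\begin{lem}\label{meridian}
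Let $U$ be an admissible solid torus with generic boundary $T$. Then some level
circle of $T$ is a meridian of $U$ and bounds a disk in its level.
\end{lem}

\begin{proof}
Let $J$ be the core of $U$. An essential circle of $T$ other than a meridian is
isotopic to $J$ or is a cable of $J$, so it lies on no Heegaard torus. Thus
every level circle that is essential in $T$ is a meridian of $U$. Suppose that
all these meridians are essential in their levels.

Cut $T$ along level circles into disks, annuli without critical points, and one
thin pair of pants around each saddle. Choose the pairs of pants to have
disjoint images under $h$. The pieces are planar, so some cutting circle is
essential in $T$. Let $Y$ be the union of the pieces that have a boundary
circle essential in $T$. By homology, each pair of pants in $Y$ is bounded by
two meridians and one circle $\delta_i$ that is trivial in $T$. Hence $Y$ is
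$T$ with disjoint open disks removed, and $\partial Y=\bigcup\delta_i$.

Two of the three boundary circles of such a pair of pants lie in a common
level. If both are essential there, they are parallel. The third circle is then
zero in the mod $2$ homology of $h^{-1}(0,1)$, so it is trivial in its level.
Thus the three circles cannot all be essential in their levels. It follows that
$\delta_i$ bounds a disk $\Delta_i$ in its level. The other components of the
intersection of $Y$ with that level are meridians of $U$. They are essential in
the level, so they miss $\Delta_i$. Therefore $T'=Y\cup\bigcup\Delta_i$ is an
embedded torus disjoint from the axes.

The surface $Y$ contains a longitude of $U$, so $T'$ is not a Heegaard torus.
Hence $T'$ bounds a knotted solid torus $U'$. A level meridian
$\alpha\subset Y$ is unknotted and does not separate $T'$, so it is a meridian
of $U'$. Since $\alpha$ is essential in its level, it has nonzero linking
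number with one of the axes. That axis therefore lies in $U'$ with nonzero
winding number. This is impossible, because the axis is unknotted and $U'$ is
knotted.
\end{proof}

\subsection{Leveling a twisting circle}

We say that $C$ \emph{can be leveled} if it is isotopic in $S^3\setminus K$ to
a circle in some level $S_u$ on which $S_u$ induces the zero framing. The next
lemma adapts the method of \cite{Ri,BGL,BTZ}, which combines Gabai's thin
position \cite[Section 4]{Ga} with a count of parallel arcs as in \cite{GL}. We
give the proof because we need to keep $K$ fixed and to control the framing.

\begin{lem}\label{level}
Let $K$ be in $b$-position, and let $Q\subset X$ be a connected, orientable,
properly embedded surface with $\chi(Q)<0$. Suppose that $\partial Q\cap T_C$
is nonempty and has slope $x\mu+y\lambda$. Suppose also that
$\partial Q\cap T_K$ is a possibly empty family of essential nonmeridional
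circles, which meets a meridian of $K$ minimally in $d$ points. Assume that
either
\begin{enumerate}
\item[(i)] $\lk(K,C)\neq0$ and $\partial Q\cap T_C$ is connected, or
\item[(ii)] $X$ is hyperbolic and $Q$ is incompressible and boundary
incompressible.
\end{enumerate}
If $|y|-|x|>bd+36(b+1)|\chi(Q)|$, then $C$ can be leveled.
\end{lem}

\begin{proof}
Suppose that $C$ cannot be leveled. Take $N(K)$ thin, and let
$\partial Q\cap T_K$ run along $K$ in $d$ strands, each with one critical point
for each critical point of $K$. A regular level then meets $N(K)$ in at most
$2b$ disks, and meets $\partial Q\cap T_K$ in at most $2bd$ points. Call an arc
\emph{inner} if both its ends lie in $T_C$. Keeping $K$ fixed, we first
position $C$ and $Q$ and find a surface $\Sigma=S_u\cap X$, transverse to $Q$,
such that:
\begin{itemize}
\item[$(*)$] $\partial\Sigma\cap T_C$ consists of $v\geq2$ circles that meet
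$\partial Q$ minimally, their slope $\rho$ is the meridian or a nonzero
integer, and no inner arc of $\Sigma\cap Q$ is boundary parallel in $Q$.
\end{itemize}

\noindent\textbf{Case 1.} \emph{$C$ is isotopic in $S^3\setminus K$ into a
level.}

Put $C$ in a level $S_u$ transverse to $K$. The induced framing $\rho$ is
nonzero, so $C$ is essential in $S_u$. Make $Q$ transverse to $\Sigma$, with
minimal intersection on $T_C$. If $(*)$ fails, an outermost boundary parallel
inner arc cuts off a disk of $Q$ whose remaining side spans one of the two
annuli of $T_C\setminus\partial\Sigma$. Add to this disk half of a meridian
disk of $N(C)$. We obtain an embedded disk $\Delta$ that misses $K$ and meets
$C$ in a single point. Its boundary $\gamma$ lies in $S_u$ and crosses $C$ at
that point.

A collar of $\gamma$ in $\Delta$ lies on one side of $S_u$, so $S_u$ induces
the zero framing on $\gamma$. Hence $\gamma$ is a meridian of one of the solid
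tori bounded by $S_u$. A thin ball $\Delta\times I$ misses $K$ and meets $C$
only in a spanning arc of the annulus $\gamma\times I\subset S_u$. Therefore
all the circles $\tau_\gamma^i(C)\subset S_u$ are isotopic to $C$ in
$S^3\setminus K$. One of them is a meridian of the other solid torus, and so
has framing zero. This contradiction proves $(*)$.

\medskip
\noindent\textbf{Case 2.} \emph{$C$ is not isotopic in $S^3\setminus K$ into a
level.}

Isotope $C$ in $S^3\setminus K$, off the axes, so that $h|C$ is Morse with
distinct critical values and the width $\sum_p|C\cap S_{h(p)}|$ is minimal. The
sum is over the critical points $p$ of $h|C$. Choose two consecutive critical
values such that the lower belongs to a minimum and the upper to a maximum. Let
$[u_0,u_1]$ be a slightly smaller interval than the one they bound, so that its
levels meet $N(C)$ in $v\geq2$ meridian disks. Put $Q$ in the normal form of
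\cite[Section 4]{Ga}: the circles $\partial Q\cap T_C$ are transverse to the
meridians, $Q$ hangs down from the maxima of $C$ and rises from its minima, and
$h|Q$ is generic.

A \emph{high disk} at a regular level $u$ is a disk of $Q$ bounded by an inner
arc of $Q\cap S_u$ and an arc of $\partial Q$ whose interior lies above $S_u$.
\emph{Low disks} are defined in the same way. There is a low disk at $u_0$ and
a high disk at $u_1$. By an outermost arc argument, a regular level in
$[u_0,u_1]$ with neither kind of disk satisfies $(*)$.

Suppose there is no such level. Then either some regular level $u$ has disks of
both kinds, or there are a low disk just below and a high disk just above some
critical level $u$. In the second case we may assume that the critical point is
an interior saddle of $Q$, since otherwise one of the disks persists across
$u$. In both cases the two disks are disjoint. They guide an isotopy of $C$ in
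$S^3\setminus K$ that takes an arc $C^+$ above $S_u$ and an arc $C^-$ below
$S_u$ to arcs in $S_u$ with disjoint interiors. In the saddle case this isotopy
ends with a short flow along a vector field transverse both to $Q$ and to the
levels. Such a field exists near $Q\cap S_u$ because $Q$ is two-sided, and its
flow keeps the two arcs disjoint.

By the hypothesis of this case, $C^+\cup C^-\neq C$. If the two arcs share one
end, their union can now be made monotone, which lowers the width. If they are
disjoint, push the first slightly down and the second slightly up. This creates
one maximum and one minimum, each contributing $v-3$ to the width. On the other
hand, suppose that $j$ critical values lay strictly between $u$ and the top of
$C^+$. Each of the $j$ corresponding terms drops by at least $2$, and the term
for the top of $C^+$, which was at least $v-2j-1$, disappears. So removing
$C^+$ saves at least $v-1$, and the same holds for $C^-$. The width drops
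again. This contradiction proves $(*)$.

\medskip
We now use $(*)$. No inner arc of $\Sigma\cap Q$ is boundary parallel in
$\Sigma$. Under (i), this is because the two ends of such an arc are
intersection points of $\partial\Sigma$ and $\partial Q$ of opposite signs, so
they lie on different components of $\partial\Sigma$. Under (ii), it is because
an essential arc of $Q$ cannot be homotoped into $T_C$ rel its ends.

The surface $\Sigma$ is connected and $-\chi(\Sigma)\leq v+2b$. The inner arcs
therefore fall into at most $3(v+2b)$ parallelism classes in $\Sigma$, and into
at most $3|\chi(Q)|$ classes in $Q$. The distance between $\rho$ and
$x\mu+y\lambda$ is at least $|y|-|x|$. Since $v\geq2$, the number of inner arcs
is at least
\[
\tfrac12\bigl(v(|y|-|x|)-2bd\bigr)>18(v+2b)|\chi(Q)| .
\]
Hence three inner arcs are mutually parallel in both surfaces. Orient them
coherently in $\Sigma$. Two of them, $e$ and $e'$, are then coherently oriented
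in $Q$ as well.

The rectangles between $e$ and $e'$ in $\Sigma$ and in $Q$ form a singular
annulus with spanning arc $e$. Each of its boundary loops
$z_0,z_1\subset T_C$ runs along $\partial Q$ from an end of $e$ to an end of
$e'$ and returns along $\partial\Sigma$. Since $\partial Q$ and
$\partial\Sigma$ meet minimally, each $z_i$ has nonzero algebraic intersection
number with $\rho$.

Under (i), the loops $z_0$ and $z_1$ run in opposite directions along the
circle $\partial Q\cap T_C$, because $Q$ is orientable. So their intersection
numbers with $\rho$ have opposite signs. But they are homologous in $X$, and
$H_1(T_C)\to H_1(X)$ is injective because $\lk(K,C)\neq0$. This is a
contradiction. Under (ii), the subgroup $\pi_1(T_C)$ is malnormal in
$\pi_1(X)$. As $z_0$ and $z_1$ are nontrivial, $e$ is homotopic into $T_C$ rel
its ends, which is again a contradiction.
\end{proof}

\subsection{Disks and tunnels}\label{sec:disks}

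From now on $S^3=H\cup W$ denotes a genus two Heegaard splitting. A disk of $H$
is \emph{primitive} if its boundary crosses the boundary of some disk of $W$,
called a \emph{dual disk}, exactly once. A nonseparating disk $E\subset H$ is
the cocore of a tunnel for the core $K_E$ of the solid torus
$\clo(H\setminus N(E))$. Let $\mathcal D$ be the complex whose vertices are the
isotopy classes of nonseparating disks of $H$ and whose simplices are the
families with disjoint representatives. We use the following known facts.
\begin{enumerate}
\item[(D1)] The edges and triangles of $\mathcal D$, joined according to
inclusion, are the vertices of a tree. Those that contain a given disk span a
subtree \cite{CM}.
\item[(D2)] The primitive disks span a connected subcomplex of $\mathcal D$
\cite{Cho}.
\item[(D3)] The disk $E$ is primitive iff $K_E$ is trivial. A nonprimitive $E$
is a $(1,1)$-tunnel iff it is adjacent in $\mathcal D$ to a primitive disk. If
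it spans a triangle with two primitive disks, then $K_E$ is 2-bridge \cite{CM}.
\item[(D4)] A satellite knot with tunnel number one is a $(1,1)$-knot, and all
its tunnels are $(1,1)$-tunnels. This follows from the classification of these
knots and their tunnels by Morimoto and Sakuma \cite{MS}.
\end{enumerate}

\section{Crosscap number two knots and their bridge numbers}
\label{sec:criteria}

\subsection{Seifert Klein bottles}

Our surfaces come from the one-sided band move of Bredon and Wood \cite{BW}.

\begin{lem}\label{band}
Let $\ell,\gamma\subset\partial H$ be circles that cross exactly once, and let
$\ell'=\tau_\gamma^{\pm2}(\ell)$.
\begin{enumerate}
\item[(a)] If $\ell$ bounds a disk $B$ in $W$, then $\ell'$ bounds a Moebius
band in $W$ whose core is isotopic to $\gamma$.
\item[(b)] If $\ell$ bounds a Moebius band $B$ in $W$, then $\ell'$ bounds a
once-punctured Klein bottle $P$ in $W$, and $N(P)$ is isotopic in $S^3$ to
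$N(B\cup\gamma)$.
\end{enumerate}
All these surfaces are understood to be properly embedded in $W$.
\end{lem}

\begin{proof}
Cut $\gamma$ at the crossing point and slide one end a short way along $\ell$.
Thicken the resulting arc to a band in $\partial H$, and attach this band to
$B$. The new boundary follows one edge of the band, then the short arc of
$\ell$, then the other edge in the same direction, and finally the long arc of
$\ell$. It is a single circle in the once-punctured torus
$N(\ell\cup\gamma)\subset\partial H$, of class $[\ell]\pm2[\gamma]$, where the
sign depends on the direction of the slide. For the appropriate direction it is
therefore isotopic to $\ell'$. The band lowers the Euler characteristic by one.
Pushing the interior of the surface into $W$ gives (a) and (b).
\end{proof}

\subsection{$(1,n)$ decompositions and tunnel number one}

\begin{lem}\label{upper}
Let $K$ be a circle in $\partial H$.
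\begin{enumerate}
\item[(a)] If $K$ crosses the boundary of a primitive disk of $H$ in $n\geq1$
points, then $b_1(K)\leq n$.
\item[(b)] Suppose that $K$ crosses the boundary of some disk of $H$ exactly
once, that $K$ bounds a once-punctured Klein bottle, and that $b_1(K)\geq2$.
Then $K$ is hyperbolic and has tunnel number one and crosscap number two.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ be the primitive disk. The solid tori $V=\clo(H\setminus N(D))$ and
$V'=W\cup N(D)$ form a Heegaard splitting. Push $K$ slightly into $H$. Its arcs
in $V$ are parallel to disjoint arcs of $\partial V$. Its arcs in $V'$ are $n$
fibers of $N(D)=D\times I$, and parallel copies of a dual disk extend to
disjoint bridge disks for them.

(b) The knot $K$ is isotopic to a core of $H$, so it has tunnel number one.
Trivial knots and torus knots are $(1,1)$-knots, and so are tunnel number one
satellites by (D4). Hence $K$ is hyperbolic, and in particular it bounds no
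Moebius band.
\end{proof}

\subsection{Hyperbolicity of the twisting link}

\begin{lem}\label{hyp}
Let $K\cup C$ be a nonsplit link with $C$ unknotted and $\lk(K,C)=0$. If no
knot $K^s$, $s\in\mathbb Z$, is trivial or a satellite, then $X$ is hyperbolic.
\end{lem}

\begin{proof}
Suppose an annulus in $X$ joins essential circles of $T_C$ and $T_K$. Since
$\lk(K,C)=0$, homology forces both circles to be longitudes. Then $K$ is
isotopic to $C$ and is trivial, a contradiction. So no Seifert fibered piece of
the JSJ decomposition of the irreducible manifold $X$ contains both $T_C$ and
$T_K$.

Let $X_0$ be the piece that contains $T_C$, and let $X_0(s)$ be its filling
inside the exterior of $K^s$. Suppose that $X$ is not hyperbolic. Then
$X_0\neq X$. The exterior of $K^s$ has no essential torus, so for every $s$ the
manifold $X_0(s)$ either has compressible boundary or is a collar of $T_K$. By
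the Dehn filling theorem, $X_0$ is not hyperbolic. It is therefore Seifert
fibered, and does not contain $T_K$.

For large $|s|$ the fibration extends to $X_0(s)$, which must then be a solid
torus. Since $X_0$ is not a product $T_C\times I$, it is a cable space, and its
fiber has distance one from $\mu\pm s\lambda$ for all large $|s|$. So the fiber
has slope $\lambda$. Filling $X_0$ along $\lambda$ produces a nontrivial lens
space summand. This is impossible, because $0$-surgery on $C$ is
$S^1\times S^2$.
\end{proof}

\subsection{Lower bounds for $b_1$}

For a knot contained in an admissible solid torus, Taylor and Tomova \cite{TT}
proved a Schubert inequality for $b_1$. Hyperbolic knots are not covered by it.
The next lemma allows the knot to leave the solid torus, at the price of
twisting.

\begin{lem}\label{lower}
Let $U$ be an admissible solid torus and $K$ a knot transverse to
$T=\partial U$. Let $m\subset T\setminus K$ be a meridian of $U$, and assume
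that $w=|\lk(K,m)|\geq3$.
\begin{enumerate}
\item[(a)] Suppose that $|K\cap T|=2$ and that $K\cup m$ has a connected
Seifert surface of genus $g\geq1$. Let $K^t$ be obtained by twisting along $m$.
Then $b_1(K^t)\geq w-1$ whenever $|t|\geq72g+2$.
\item[(b)] Suppose that $K\cap T$ lies in the interior of a disk
$\Omega\subset T\setminus m$. Let $K^s$ be obtained by twisting along
$c=\partial\Omega$, and suppose that no $K^s$ is trivial or a satellite. Then
$b_1(K^s)\geq w$ for all but finitely many $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C=m$ in (a) and $C=c$ in (b). We twist along a disk properly embedded in
$U$, so the twisted knot $K'$ satisfies $K'\cap T=K\cap T$ and
$|\lk(K',m)|=w$. Isotope the whole configuration so that $K'$ is in
$b$-position, where $b=b_1(K')$.

Suppose first that $C$ can be leveled. Level it by an ambient isotopy that
fixes $K'$ and carries $U$ along. Both $T$ and the level induce the zero
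framing on $C$. We may therefore rotate $T$ about $C$ until it is transverse to
the level along $C$, and then make $T$ generic without moving $C$.
Lemma~\ref{meridian} gives a meridian $\alpha\subset T$ that bounds a disk in a
level. After a small change of level, $\alpha$ misses $C\cup K'$ and the level
is transverse to $K'$. The knot crosses this level at most $b$ times in each
direction, so
\[
|\lk(K',\alpha)|\leq b .
\]
In (a), the circles $\alpha$ and $m$ cobound an annulus in $T$. The two points
of $K'\cap T$ have opposite signs, so $|\lk(K',\alpha)|\geq w-1$. In (b), the
circle $\alpha$ lies in $T\setminus\Omega$ and is homologous there to $\pm m$,
so $|\lk(K',\alpha)|=w$. It thus suffices to show that $C$ can be leveled if
the stated bound fails.

(a) Suppose that $b\leq w-2$. The Seifert surface gives a surface $Q\subset X$
with $\chi(Q)=-2g$ and $d=1$. It has one boundary circle in $T_C$, of slope
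$\pm w\mu+\lambda$. By (\ref{twist}), its slope $x\mu+y\lambda$ after twisting
satisfies
\[
|y|-|x|\geq w(|t|-1)-1\geq72gw+w-1>b+72g(b+1).
\]
So $C$ can be leveled by Lemma~\ref{level}(i).

(b) Suppose that $b<w$. Since $T$ separates, $\lk(K,c)=0$. If $K\cup c$ is
split, then so is $K'\cup c$, and $c$ can be shrunk to a small circle in a
level. Otherwise $X$ is hyperbolic by Lemma~\ref{hyp}. Fill $T_K$ along a
nonmeridional slope so that the resulting manifold $M$ is hyperbolic. A
one-cusped hyperbolic manifold has at least two boundary slopes, by
\cite[Proposition 1.1.2]{CGLS}. So $M$ contains a connected orientable
essential surface whose boundary slope $x_0\mu+y_0\lambda$ has $x_0\neq0$.

Isotope this surface to meet the filling solid torus in the least possible
number of meridian disks, and let $Q$ be its intersection with $X$. Then
$\chi(Q)<0$, and $Q$ is incompressible by minimality. As $\partial X$ consists
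of tori, $Q$ is also boundary incompressible. The numbers $d$ and $\chi(Q)$ do
not depend on $s$, while $|y_0\pm sx_0|-|x_0|\to\infty$ as $|s|\to\infty$. So
Lemma~\ref{level}(ii) applies for all large $|s|$.
\end{proof}

\section{The knots $K(k,t,s)$ and $L(k,t,s)$}\label{sec:knots}

To apply Lemma~\ref{lower} to a circle in $\partial H$, we first push it
slightly into $H$. A Dehn twist along the boundary of a disk of $H$ then
changes the knot by a full twist along that disk.

\subsection{The knots $K(k,t,s)$}

Let $S^3=V_0\cup_SV_1$ be a genus one Heegaard splitting. Take disjoint
parallel circles $x_0,x_1\subset S$ that run twice around $V_0$ and once around
$V_1$. Let $y\subset S$ be a meridian of $V_1$ that crosses each $x_i$ once,
and let $\eta$ be one of the two arcs of $y$ between $x_0$ and $x_1$. A regular
neighborhood $R$ of $x_0\cup\eta\cup x_1$ in $S$ is a pair of pants. Its
complement in $S$ consists of a disk $D^*$ and an annulus $A$.

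Put $H=R\times[-1,1]$, in a bicollar of $S=S\times\{0\}$ with
$S\times\{-1\}\subset V_0$, and put $W=\clo(S^3\setminus H)$. Cutting $W$ along
$D^*$ leaves copies of $V_0$ and $V_1$ glued along $A$. This is a solid torus,
because $A$ runs once around $V_1$. Hence $H\cup W$ is a genus two Heegaard
splitting. The circle $\ell=x_0\times\{-1\}$ runs twice around $V_0$, so it
bounds a Moebius band in $W$.

Let $e_i\subset R\setminus y$ be a short properly embedded arc across $x_i$,
and let $e\subset R$ be one across $\eta$. Let $\phi\colon H\to H$ be a full
twist along the separating disk $e\times[-1,1]$. Define disjoint disks of $H$
by
\[
D_0=e_0\times[-1,1],\qquad D_1=e_1\times[-1,1],\qquad
E=\phi\bigl((y\cap R)\times[-1,1]\bigr).
\]
Both $D_0$ and $D_1$ are primitive, with dual disk $D^*$. The map $\phi$ fixes
$\ell$, $D_0$ and $D_1$. So $\ell$ crosses each of $\partial E$ and
$\partial D_0$ once, and misses $D_1$. The solid torus
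$U=\clo(H\setminus N(E))$ has meridians $m=\partial D_1$ and
$m'=\partial D_0$.

\begin{lem}\label{adm}
The solid torus $U$ is admissible.
\end{lem}

\begin{proof}
The core of $U$ is isotopic to $\phi(\partial D^*)$. This knot bounds the
surface $\phi(R)\cup A$, which is obtained from the once-punctured torus
$S\setminus\intr D^*$ by inserting a full twist in the band around $\eta$. In
the basis $x_0,y$, a Seifert matrix of $S\setminus\intr D^*$ is triangular with
diagonal entries $\pm2$ and $0$. The twist changes only the second diagonal
entry, to $\pm1$. So the Alexander polynomial of the core has leading
coefficient $\pm2$. Trivial knots and torus knots have monic Alexander
polynomials.
\end{proof}

Regard the two feet of the 1-handle $N(E)$ as small disks around points $p,q$
of $T=\partial U$. Then $\ell$ consists of an arc over the handle and an arc
$a_0\subset T$ from $p$ to $q$, which misses $m$ and crosses $m'$ once. Choose
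coordinates $(\xi_1,\xi_2)$ on $T=\mathbb R^2/\mathbb Z^2$ in which the
horizontal circles are standard longitudes of $U$, the arc $a_0$ is the segment
from $p=(0,0)$ to $q=(-\frac12,0)$, and
\[
m=\{\xi_1=\tfrac14\},\qquad m'=\{\xi_1=-\tfrac14\}.
\]
For $k\geq2$ let $a_k\subset T$ be the image of the segment from $(0,0)$ to
$(2k-\frac12,2)$.

The map $f\colon T\to\mathbb R/\mathbb Z$ given by $f=\xi_1-k\xi_2$ has as
fibers the circles of direction $(k,1)$. Along both $a_0$ and $a_k$ it
decreases from $0$ to $-\frac12$. So these are embedded spanning arcs of the
annulus $f^{-1}[-\frac12,0]$ with the same ends. They differ by two turns
around its core $\gamma=f^{-1}(-\frac14)$. Replacing $a_0$ by $a_k$ in $\ell$
therefore gives the circle
\[
K_k=\tau_\gamma^{\pm2}(\ell)\subset\partial H ,
\]
for one choice of the sign. The coordinates show that $K_k$ crosses $m$ in $2k$
points, all in the same direction, and crosses $m'$ in $2k-1$ points.

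Let $\Omega\subset T\setminus m$ be a disk neighborhood of the union of $a_0$
and the two feet, and let $c=\partial\Omega$. Define
\[
K(k,t,s)=\tau_m^t\,\tau_c^s(K_k).
\]
With $K_k$ pushed into $H$, we have $\lk(c,K_k)=\lk(c,m)=0$. Tubing a Seifert
surface of $K_k\cup m$ along $c$ therefore makes it disjoint from $c$. Fix a
connected Seifert surface of $K_k\cup m$ that misses $c$ and has positive
genus, and let $g_k$ be its genus.

\begin{lem}\label{Kmain}
Let $k\geq2$ and $|t|\geq72g_k+2$. For every $s$, the knot $K(k,t,s)$ is
hyperbolic and has crosscap number two and tunnel number one. Moreover
$b_1(K(k,t,0))=2k-1$, and $b_1(K(k,t,s))=2k$ for all but finitely many $s$.
\end{lem}

\begin{proof}
The circles $m$ and $c$ miss $\ell$. Hence
$K(k,t,s)=\tau_{\gamma'}^{\pm2}(\ell)$, where
$\gamma'=\tau_m^t\tau_c^s(\gamma)$ crosses $\ell$ once. By
Lemma~\ref{band}(b), $K(k,t,s)$ bounds a once-punctured Klein bottle in $W$. It
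also crosses $\partial E$ exactly once.

Twisting along $c$ carries the chosen Seifert surface to one of genus $g_k$ for
$K(k,0,s)\cup m$. Once pushed into $H$, the knot $K(k,0,s)$ meets $T$ in two
points, both in $\Omega$. Lemmas~\ref{adm} and \ref{lower}(a), with $w=2k$, now
give
\[
b_1(K(k,t,s))\geq2k-1\geq3\qquad\text{for every }s .
\]
The first assertion follows from Lemma~\ref{upper}(b). Since all these knots
are hyperbolic, Lemma~\ref{lower}(b) applies to $K(k,t,0)$. It gives
$b_1(K(k,t,s))\geq2k$ for all but finitely many $s$.

Finally, $K(k,t,s)$ crosses $m$ in $2k$ points, and $K(k,t,0)$ crosses $m'$ in
$2k-1$ points. Both $m$ and $m'$ bound primitive disks, so
Lemma~\ref{upper}(a) gives the matching upper bounds.
\end{proof}

\subsection{The knots $L(k,t,s)$}

We now choose $H$, $W$, $\ell$, $U$ and the disks afresh. Let $H$ be the union
of $V_1$ and a small trivial 1-handle in $V_0$. The cocore $D_0$ of this handle
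is primitive, with a small dual disk $D^*\subset W$. Put $m=\partial D_0$.
Choose a trefoil $z\subset S\cap\partial H$ that crosses $\partial D^*$ once,
and put $\ell=\tau_z^2(\partial D^*)$. By Lemma~\ref{band}(a), $\ell$ bounds a
Moebius band $B\subset W$ whose core is a trefoil. So $\ell$ is a 2-cable of
the trefoil. In particular it is nontrivial, and it is neither a torus knot nor
a 2-bridge knot.

The circle $\ell$ crosses $m$ once. A regular neighborhood $U$ of
$D_0\cup\ell$ in $H$ is therefore an admissible solid torus with meridian $m$.
Its frontier in $H$ is a separating disk $\Omega$; put $c=\partial\Omega$. Let
$E$ be a meridian disk of $\clo(H\setminus U)$ that misses $\Omega$. Then $K_E$
is isotopic to $\ell$.

Cutting $H$ along $D_0\cup E$ gives a ball, on whose boundary $\ell$ is an arc
joining the two copies of $D_0$. This configuration is unique up to
homeomorphism. We may thus write $H=F\times[0,1]$, where $F=F\times\{0\}$ is a
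once-punctured torus containing $\ell$, so that $D_0$ and $E$ are vertical
disks over essential arcs of $F$. Let $\gamma_0\subset F$ be the nonseparating
circle that misses $D_0$. Let $\gamma_i$ and $L_k$ be the circles in $F$ with
classes
\[
[\gamma_i]=[\gamma_0]+i[\ell],\qquad
[L_k]=2[\gamma_0]+(2k-1)[\ell]=[\gamma_{k-1}]+[\gamma_k].
\]
For $k\geq2$ define
\[
L(k,t,s)=\tau_{\partial E}^t\,\tau_c^s(L_k).
\]

\begin{lem}\label{Lbasic}
Each knot $L(k,t,s)$ bounds an unknotted Seifert Klein bottle in $W$. It
crosses the boundary of some disk of $H$ once, and crosses $m$ in $2k-1$
points, all in the same direction. It is neither trivial nor a satellite.
\end{lem}

\begin{proof}
The twists along $E$ and $\Omega$ are homeomorphisms of $H$ that preserve
$\ell$, $D_0$ and $E$. They only change the choice of product structure, so it
suffices to consider $L_k$. Let $D_i$ and $E'$ be the nonseparating vertical
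disks that miss $\gamma_i$ and $L_k$, respectively. Then $L_k$ crosses
$\partial D_k$ once, and crosses $m$ as stated. Also $K_{E'}$ is isotopic to
$L_k$.

We have $L_k=\tau_{\gamma_{k-1}}^{\pm2}(\ell)$. By Lemma~\ref{band}(b), $L_k$
bounds a once-punctured Klein bottle $P\subset W$ with $N(P)$ isotopic to
$N(B\cup\gamma_{k-1})$. The handlebody $H$ collapses to
$\ell\cup\gamma_{k-1}$, so the exterior of $P$ is homeomorphic to
$\clo(W\setminus N(B))$. The frontier of $N(B)$ in $W$ is an annulus with
knotted core, hence is incompressible. Cutting a handlebody along an
incompressible annulus leaves handlebodies. So $P$ is unknotted.

Suppose that $L_k$ is trivial or a satellite. By (D3) and (D4), $E'$ is
primitive or adjacent to a primitive disk. By (D2), there is an edge path in
$\mathcal D$ from $D_0$ to $E'$ whose vertices, except possibly the last, are
primitive. The triangles
\[
\{E,D_0,D_1\},\ \{E,D_1,D_2\},\ \dots,\ \{E,D_{k-1},D_k\},\
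\{D_{k-1},D_k,E'\},
\]
together with the edges shared by consecutive ones, form an embedded path in
the tree of (D1). So the vertex $\{E,D_1\}$ of that tree separates the subtree
of $D_0$ from the subtree of $E'$. Adjacent disks have intersecting subtrees,
so the edge path passes through $E$ or $D_1$. One of these two disks is
therefore primitive. Now $E$ spans a triangle with $D_1$ and the primitive disk
$D_0$. By (D3), $K_E=\ell$ is trivial or 2-bridge, a contradiction.
\end{proof}

\begin{lem}\label{Lmain}
Fix $k\geq2$ and $t$. For all but finitely many $s$, the knot $L(k,t,s)$ has
all the properties listed in Theorem~\ref{main}(c).
\end{lem}

\begin{proof}
Once pushed into $H$, the knot $L(k,t,0)$ meets $\partial U$ only in
$\intr\Omega$. By Lemma~\ref{Lbasic}, we may apply Lemma~\ref{lower}(b) with
$w=2k-1$. Thus $b_1(L(k,t,s))\geq2k-1$ for all but finitely many $s$. Equality
holds by Lemma~\ref{upper}(a), because $D_0$ is primitive. The other properties
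follow from Lemmas~\ref{Lbasic} and \ref{upper}(b).
\end{proof}

\subsection{Distinguishing the knots}

\begin{lem}\label{distinct}
Fix $k\geq2$. The knots of Lemma~\ref{Kmain} with $b_1=2k-1$ represent
infinitely many knot types. So do those with $b_1=2k$, and so do the knots of
Lemma~\ref{Lmain}.
\end{lem}

\begin{proof}
Each of our Klein bottles is properly embedded in $W$, so its boundary slope
$r$ is the framing induced by $\partial H$. A twist along a disk of $H$ changes
this framing by $\pm w^2$, where $w$ is the algebraic intersection number of
the knot with the disk. Hence $r$ does not depend on $s$. It equals
$r_0\pm4k^2t$ for $K(k,t,s)$ and $r_1\pm4t$ for $L(k,t,s)$, where $r_0$ and
$r_1$ depend only on $k$.

Each of the three collections contains a knot for every large $t$, so it
realizes infinitely many slopes $r$. Surgery along $r$ yields a manifold that
contains a Klein bottle, and such a manifold is not hyperbolic. A hyperbolic
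knot has only finitely many nonhyperbolic surgeries. So each collection
contains infinitely many knot types.
\end{proof}

\end{document}
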